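\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}\enspace}

\begin{document}

\title[A greedy proof for powers of Hamiltonian cycles]
{Powers of Hamiltonian cycles in randomly augmented graphs: a greedy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
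Dudek, Reiher, Ruci\'nski, and Schacht proved that an $n$-vertex graph of minimum degree
at least $(\frac{k}{k+1}+\eps)n$ is very likely to contain the $(k+1)$-st power of a
Hamiltonian cycle once $O(n)$ random edges are added to it. We give a short proof that
uses neither the regularity lemma nor any tiling or Hamiltonicity theorem. The cycle is
grown by repeated use of a single extension lemma, while an exponential potential keeps
all degrees into the set of unused vertices high.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and an $n$-vertex graph has vertex set $V=[n]$.
The \emph{$r$-th power} of a cycle is obtained by joining any two vertices whose distance
on the cycle is at most~$r$. Let $\cP^r$ be the class of graphs containing the $r$-th power
of a Hamiltonian cycle. In the terminology of~\cite{DRRS}, a pair $(\alpha,p)$ with
$p=p(n)$ \emph{ensures} $\cP^r$ if
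\[
	\lim_{n\to\infty}\ \min_G\ \PP\bigl(G\cup G(n,p)\in\cP^r\bigr)=1\,,
\]
where $G$ ranges over the $n$-vertex graphs with $\delta(G)\ge\alpha n$ and $G(n,p)$ is
the binomial random graph on $V$.

Without random edges, the pair $(\frac{k}{k+1},0)$ ensures $\cP^k$, by the theorems of
Dirac~\cite{Dirac} and of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS}. Dudek, Reiher,
Ruci\'nski, and Schacht~\cite{DRRS} showed that slightly above this degree a linear number
of random edges raises the power by one. The case $k=0$ is due to Bohman, Frieze, and
Martin~\cite{BFM}.

\begin{theorem}[\cite{DRRS}]\label{thm:main}
For every integer $k\ge 0$ and every real $\alpha$ with $\frac{k}{k+1}<\alpha<1$ there is
a constant $C=C(k,\alpha)$ such that $(\alpha,p)$ ensures $\cP^{k+1}$ whenever $p\ge C/n$.
\end{theorem}

For $\alpha$ close to $\frac{k}{k+1}$ the order of $p$ is optimal~\cite{DRRS}. The power is
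not: Nenadov and Truji\'c~\cite{NT} and, independently, Antoniuk, Dudek, Reiher,
Ruci\'nski, and Schacht~\cite{ADRRS} raised it to $2k+1$. We do not reprove that
improvement here. For still higher powers see~\cite{ADR}.

All proofs of Theorem~\ref{thm:main} for general $k$ that we know of use Szemer\'edi's
regularity lemma. The one in~\cite{DRRS} consists of separate connecting, reservoir,
absorbing, and covering lemmas, the last of which also needs the tiling theorems
of~\cite{CKO,EKT}. The proof in~\cite{ADRRS} follows the same plan, and the one
in~\cite{NT} applies the theorem of~\cite{KSS} to the reduced graph.

We prove Theorem~\ref{thm:main}, for all $k\ge0$ at once, quoting only the inequalities of
Chernoff and Janson. Two ideas make this possible. First, an explicit greedy construction
extends any path power by a short segment whose middle part lies in prescribed sets.
This one lemma connects, absorbs, and covers. Second, the prescribed sets can be chosen
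so that every vertex keeps its relative degree into the unused set. The path can then be
extended until it is almost spanning, and no tiling is needed.

Several ingredients are borrowed. The absorption method is due to R\"odl, Ruci\'nski, and
Szemer\'edi~\cite{RRS}, and our three-step arrangement of it around a random set is that
of~\cite{NT}. From~\cite{DRRS} we take the way a vertex is inserted and the use of Janson's
inequality to supply a forest of missing edges. Connecting cliques by exchanging one vertex
at a time goes back to~\cite{KSS2}. It also appears in the regularity-free work of Wang and
Wei~\cite{WW} on the problem without random edges; see~\cite{LSS} for an earlier
regularity-free treatment of squares. The greedy choice of a light clique comes from the
well-known dual proof of the fractional Hajnal--Szemer\'edi theorem (see,
e.g.,~\cite{DHLP}). Exponential potentials are standard in balancing
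games~\cite{Spencer} and in the multiplicative weights method~\cite{AHK}.

\section{Method of Greedy Extension}\label{sec:method}

In this section we state three propositions and deduce Theorem~\ref{thm:main} from them.
Fix $k$ and $\alpha$, and put
\[
	r=k+1\,,\quad
	\eps=\alpha-\frac{k}{k+1}\,,\quad
	\beta=\frac{\eps}{8r(r+1)}\,,\quad
	\gamma=\frac{\beta^2}{6}\,,\quad
	\xi=\frac{\eps\gamma}{12}\,,\quad
	M=\Bigl\lceil\frac{2r}{\xi}\Bigr\rceil .
\]
Note that $0<\eps<1/r$. Throughout, $n$ is large in terms of $r$ and $\eps$, the graph $G$
has $n$ vertices and $\delta(G)\ge\alpha n$, and $H=G\cup G(n,p)$. All estimates are
uniform in $G$.

Neighbourhoods are always taken in $G$. For $v\in V$ and a nonempty set $U\subseteq V$ let
\[
	d_v(U)=\frac{|N(v)\cap U|}{|U|}
	\qquad\text{and}\qquad
	\sigma(U)=\min_{v\in V}d_v(U)-\Bigl(1-\frac1r\Bigr).
\]
The minimum is over all of $V$, not just over $U$. We have $\sigma(V)\ge\eps$, and
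\begin{equation}\label{eq:delete}
	\sigma(U')\ge\sigma(U)-\frac{|U\sm U'|}{|U|}
	\qquad\text{for }\varnothing\ne U'\subseteq U\,.
\end{equation}
Call $U$ \emph{good} if $|U|\ge\xi n$ and $\sigma(U)\ge\xi$.

We write concatenation of sequences as juxtaposition, and where convenient we identify a
sequence with its set of entries. An \emph{$r$-path} is a sequence of at least $r$ distinct
vertices in which any two entries at distance at most $r$ are adjacent in $H$. It is an
\emph{$r$-cycle} if this also holds for the cyclic distance.

The first proposition, proved in Section~\ref{sec:extend}, is the only one that involves
the random graph.

\begin{prop}[Extension Lemma]\label{prop:extend}
There is a constant $C=C(r,\eps)$ such that for $p\ge C/n$ the graph $H$ has the following
property with probability $1-o(1)$.

Let $U$ be good, let $P$ be an $r$-path disjoint from $U$, let $2\le m\le M$, and let
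$X_1,\dots,X_r\subseteq U$ satisfy
\begin{equation}\label{eq:X}
	|X_i|\ge\theta_i|U|\,,\qquad\text{where }\theta_i=\frac{i-1}{r}+\xi\,.
\end{equation}
Then there is a sequence $Q$ of $2r^2+mr$ vertices of $U$ such that $PQ$ is an $r$-cycle
and the middle $mr$ entries of $Q$ form an element of $(X_1\times\dots\times X_r)^m$.
\end{prop}

Call $H$ \emph{extendible} if it has this property. The other two propositions, proved in
Sections~\ref{sec:absorb} and~\ref{sec:cover}, just iterate it with two different choices of
the sets $X_i$. A \emph{slot} for a vertex $v$ in a sequence consists of $2r$ consecutive
entries that all lie in $N(v)$.

\begin{prop}[Absorbing Lemma]\label{prop:absorb}
Let $H$ be extendible, let $|U|\ge\beta n/3$ and $\sigma(U)\ge\eps/2$, and let $P$ be an
$r$-path disjoint from $U$. For every $S\subseteq V$ with $1\le|S|\le\beta|U|$ there is a
sequence $Q$ of $2r(r+1)|S|$ vertices of $U$ such that $PQ$ is an $r$-cycle and $Q$ contains
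pairwise disjoint slots, one for each vertex of $S$.
\end{prop}

\begin{prop}[Covering Lemma]\label{prop:cover}
Let $H$ be extendible, let $|U|\ge n/2$ and $\sigma(U)\ge\eps/2$, and let $P$ be an $r$-path
disjoint from $U$. Then there is a sequence $Q$ of vertices of $U$ such that $PQ$ is an
$r$-path and $\gamma n\le|U\sm Q|\le2\gamma n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:extend} it suffices to find a spanning $r$-cycle when $H$ is
extendible. Choose $R\subseteq V$ of size $\lfloor\beta n/2\rfloor$ uniformly at random.
For each vertex $v$, Chernoff's inequality for the hypergeometric
distribution~\cite[Theorem~2.10]{JLR} gives
$\PP\bigl(d_v(R)\le d_v(V)-\eps/2\bigr)\le\eu^{-\eps^2|R|/8}=o(1/n)$.
We may therefore fix $R$ with $\sigma(R)\ge\eps/2$. Any set of fewer than $r$ vertices has
at least $n/r>|R|$ common neighbours, so $G-R$ contains a clique $P_0$ on $r$ vertices.
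We regard $P_0$ as an $r$-path and extend it three times. By~\eqref{eq:delete}, a set $U$
missing at most $\eps n/2$ vertices of $V$ has $\sigma(U)\ge\eps/2$ and $|U|\ge n/2$,
which justifies the first two steps.

First, Proposition~\ref{prop:absorb} with $U=V\sm(R\cup P_0)$ and $S=R$ extends $P_0$ to an
$r$-path $P_1$ that avoids $R$ and contains disjoint slots for the vertices of $R$. Here
\[
	|R\cup P_1|\le\frac{\beta n}{2}+r+\frac{\eps n}{8}\le\frac{\eps n}{2}\,.
\]

Second, Proposition~\ref{prop:cover} with $U=V\sm(R\cup P_1)$ extends $P_1$ to an $r$-path
$P_2$ avoiding $R$ such that $L=V\sm(R\cup P_2)$ satisfies
$1\le|L|\le2\gamma n\le\beta|R|$.

Third, Proposition~\ref{prop:absorb} with $U=R$ and $S=L$ extends $P_2$ to an $r$-cycle
$P_3$ whose new part contains disjoint slots for the vertices of $L$.

Every vertex outside $P_3$ lies in $R\cup L$ and thus has its own slot in $P_3$, and these
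slots are pairwise disjoint. Insert each such vertex in the middle of its slot. Distances
between old vertices do not decrease, and an inserted vertex is within distance $r$ only
of the vertices of its slot. The result is a spanning $r$-cycle.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{Supersaturation}
The following standard counting fact (cf.~\cite{ES}) will allow us to replace repeated
entries of a sequence by distinct ones.

\begin{lemma}\label{lem:clone}
Let $I_1,\dots,I_s$ be a partition of $[\ell]$ into nonempty classes, and let
$\cT\subseteq V^s$ satisfy $|\cT|\ge\tau n^s$, where $\tau>0$. Then at least
$\tau^{2^{\ell-s}}n^\ell$ sequences $q_1\dots q_\ell\in V^\ell$ have all their
\emph{transversals} $(q_{j_1},\dots,q_{j_s})$, $j_1\in I_1,\dots,j_s\in I_s$, in $\cT$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=s$ being trivial. For $\ell>s$ take two
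positions $j\ne j'$ in the same class, and choose the entries at all other positions
independently and uniformly at random. Let $Z$ be the proportion of values of $q_j$ for
which all transversals avoiding position $j'$ lie in $\cT$. By induction,
$\EE Z\ge\tau^{2^{\ell-1-s}}$. The roles of $j$ and $j'$ are symmetric and no transversal
uses both. Hence the proportion of sequences we are counting is $\EE Z^2\ge(\EE Z)^2$.
\end{proof}

\subsection{Janson's inequality}
Let $(F_i)$ be a finite family of nonempty edge sets in $K_n$. Put $\mu=\sum_i p^{|F_i|}$
and $\Delta=\sum p^{|F_i\cup F_{i'}|}$, the second sum being over all ordered pairs
$(i,i')$ with $F_i\cap F_{i'}\ne\varnothing$, including those with $i=i'$. Janson's
inequality (\cite{Janson}, see also~\cite[Theorem~2.14]{JLR}) states that $G(n,p)$ contains
none of the sets $F_i$ with probability at most $\exp(-\mu^2/(2\Delta))$.

For a sequence $Q=q_1\dots q_\ell$ of distinct vertices let
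$F_Q=\{q_jq_{j+r}\colon 1\le j\le\ell-r\}$. This is a union of disjoint paths.

\begin{lemma}\label{lem:janson}
Let $\ell>r$, $\rho>0$, and $pn\ge1$, and let $\cQ$ be a family of at least $\rho n^\ell$
sequences of $\ell$ distinct vertices. Then
\[
	\PP\bigl(F_Q\not\subseteq G(n,p)\text{ for all }Q\in\cQ\bigr)
	\le\exp\Bigl(-\frac{\rho pn^2}{2\ell^{2\ell+1}}\Bigr).
\]
\end{lemma}

\begin{proof}
With $h=\ell-r$ we have $\mu\ge\rho n^\ell p^h$. Two forests sharing $j\ge1$ edges share
at least $j+1$ vertices. So, given $Q$, at most $\ell^{2\ell}n^{\ell-j-1}$ sequences $Q'$
satisfy $|F_Q\cap F_{Q'}|=j$. As $pn\ge1$, it follows that
\[
	\Delta\le\mu\sum_{j=1}^{h}\ell^{2\ell}n^{\ell-j-1}p^{h-j}
	\le\mu\,\ell^{2\ell+1}\frac{n^\ell p^h}{pn^2}
	\le\frac{\ell^{2\ell+1}}{\rho pn^2}\,\mu^2\,.\qedhere
\]
\end{proof}

\section{Proof of the Extension Lemma}\label{sec:extend}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
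Fix $U$, $m$, $X_1,\dots,X_r$ as in the statement and two sequences $x,y\in V^r$, which
stand for the last and the first $r$ entries of $P$. Put $\ell=2r^2+mr$. A sequence
$Q\in U^\ell$, possibly with repeated entries, is a \emph{candidate} if
\begin{enumerate}[label=(\alph*)]
\item\label{it:a} any two entries of $Q$ at distance less than $r$ are adjacent in $G$,
\item\label{it:b} in $xQy$, every entry of $Q$ is adjacent in $G$ to all entries of $x$ and
	$y$ within distance $r$ of it, and
\item\label{it:c} the middle $mr$ entries of $Q$ form an element of
	$(X_1\times\dots\times X_r)^m$.
\end{enumerate}
If a candidate $Q$ has distinct entries and $F_Q\subseteq G(n,p)$, then $PQ$ is an
$r$-cycle for every $r$-path $P$ outside $U$ that begins with $y$ and ends with $x$.
So our aim is to find $\Omega(n^\ell)$ candidates and to apply Lemma~\ref{lem:janson}.

\step{A greedy construction}
Since $U$ is good, every vertex has at most $(\frac1r-\xi)|U|$ non-neighbours in $U$,
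counting itself. Together with~\eqref{eq:X} and $|U|\ge\xi n$ this shows that
\begin{equation}\label{eq:common}
\begin{gathered}
	\text{any $r$ or fewer vertices have at least $\xi^2n$ common neighbours in $U$,}\\
	\text{and any $i-1$ vertices have at least $\xi^2n$ common neighbours in $X_i$.}
\end{gathered}
\end{equation}
Choose $b_1\in X_1,\dots,b_r\in X_r$ in turn, each adjacent in $G$ to all earlier ones,
and put $B=b_1\dots b_r$. We lead from $x$ to $B$ through blocks $A_0,\dots,A_{r-1}$ of
length $r$. The block $A_t$ consists of $r-t$ \emph{free} entries followed by
$b_{r-t+1},\dots,b_r$, and accordingly we set $A_r=B$. For $r=3$, with stars marking free
entries, the pattern is
\[
	x_1\,x_2\,x_3\ \big|\ {*}\ {*}\ {*}\ \big|\ {*}\ {*}\ b_3\ \big|\ {*}\ b_2\,b_3\
	\big|\ b_1\,b_2\,b_3\,.
\]
The free entries are chosen from $U$, from left to right, by the following rule.
\begin{itemize}
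\item In $A_0$, choose a common neighbour of the $r$ preceding entries of $xA_0$.
\item In $A_t$ with $t\ge1$, choose a common neighbour of the $r-1$ preceding entries and
	of $b_{r-t+1}$.
\end{itemize}

We check that every entry of $A_t$, $1\le t\le r$, is adjacent in $G$ to the $r-1$ entries
preceding it. For a free entry this holds by the rule. Its $r-1$ predecessors include
$b_{r-t+2},\dots,b_r$, the end of $A_{t-1}$, so it is moreover adjacent to all of
$b_{r-t+1},\dots,b_r$. This settles the remaining entries $b_i$ of $A_t$ as well, since their
$r-1$ predecessors are free entries of $A_t$ and vertices $b_j$ with $j\ne i$.

Let $A=A_0\dots A_{r-1}$. The mirror image of the construction, with $y$ and $B$ read
backwards, gives a sequence $A'$ of length $r^2$ leading from $B$ to $y$. Then
$AB\dots BA'$, with $m$ copies of $B$, is a candidate.

\step{Counting candidates}
The construction makes $s=r+2\binom{r+1}{2}$ choices, each with at least $\xi^2n$ options
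by~\eqref{eq:common}. Thus the set $\cT\subseteq V^s$ of its possible outcomes has size at
least $\xi^{2s}n^s$. Partition $[\ell]$ into $s$ classes, one for each choice, consisting
of the positions at which the chosen vertex is written. Positions in the same class are
congruent modulo $r$.

By Lemma~\ref{lem:clone}, at least $2\rho n^\ell$ sequences have all their transversals in
$\cT$, where $\rho=\rho(r,\xi,m)>0$. All of them are candidates. Indeed, membership in $U$
and conditions~\ref{it:b} and~\ref{it:c} concern one entry at a time, while~\ref{it:a}
concerns two entries from different classes. In either case the entries in question lie on
a transversal, so they occur at the same positions in a candidate from the greedy
construction. At most $\ell^2n^{\ell-1}$ sequences repeat a vertex, which leaves at least
$\rho n^\ell$ candidates with distinct entries.

\step{The union bound}
Choose $C=C(r,\eps)\ge1$ so large that, for all $m\le M$ and $p\ge C/n$, the bound in
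Lemma~\ref{lem:janson} is at most $\eu^{-(r+1)n}$. There are at most $Mn^{2r}2^{(r+1)n}$
choices of $m,x,y,U,X_1,\dots,X_r$. So with probability $1-o(1)$ each of them has a
candidate $Q$ with distinct entries and $F_Q\subseteq G(n,p)$.
\end{proof}

\section{Proof of the Absorbing Lemma}\label{sec:absorb}

\begin{proof}[Proof of Proposition~\ref{prop:absorb}]
Treat the vertices $v\in S$ one at a time, and let $U'$ be the currently unused part of $U$.
If $U'$ is good, then the sets $X_1=\dots=X_r=N(v)\cap U'$ satisfy~\eqref{eq:X} for $U'$.
Extendibility with $m=2$ then appends $2r(r+1)$ vertices of $U'$ and yields an $r$-cycle,
and the middle $2r$ of these vertices form a slot for $v$. In total we use at most
$2r(r+1)\beta|U|=\eps|U|/4$ vertices. Hence $|U'|\ge|U|/2\ge\xi n$ and,
by~\eqref{eq:delete}, $\sigma(U')\ge\eps/4\ge\xi$ throughout, so $U'$ is always good.
\end{proof}

\section{Proof of the Covering Lemma}\label{sec:cover}

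Now we have to use nearly all of $U$, so~\eqref{eq:delete} no longer keeps the unused set
good. Instead we control the potential
\[
	\Phi(U)=\sum_{v\in V}\eu^{-\lambda d_v(U)}\,,\qquad\text{where }\lambda=\sqrt n\,.
\]
Throughout this section $H$ is extendible and $\ell=2r^2+Mr$.

\begin{claim}\label{clm:step}
Let $U$ be good with $|U|>2\gamma n$, and let $P$ be an $r$-path disjoint from $U$. Then
there is a sequence $Q$ of $\ell$ vertices of $U$ such that $PQ$ is an $r$-path and
\[
	\Phi(U\sm Q)\le\Phi(U)\exp\Bigl(\frac{3\xi\lambda\ell}{\gamma n}\Bigr).
\]
\end{claim}

\begin{proof}
Put $\pi_v=\eu^{-\lambda d_v(U)}/\Phi(U)$ and give each vertex $u$ the weight
$w(u)=\sum_{v\in N(u)}\pi_v$, which lies in $[0,1]$. The average weight of a nonempty set
$X$ is $\bar w(X)=\sum_v\pi_vd_v(X)$. We first find an extension $Q$ that is hardly heavier
than $U$ on average.

List $U$ as $u_1,u_2,\dots$ in order of nondecreasing weight, and let $X_i$ consist of the
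first $\lceil\theta_i|U|\rceil$ vertices. Let $Q$ be given by extendibility for these sets
and $m=M$. Define $f(z)=w(u_{\lceil z|U|\rceil})$ for $0<z\le1$ and $f(z)=1$ for $z>1$.
This function is nondecreasing, $\int_0^1f=\bar w(U)$, and all weights in $X_i$ are at
most $f(\theta_i)$. So the middle $Mr$ entries of $Q$ have average weight at most
\[
	\frac1r\sum_{i=1}^rf(\theta_i)
	\le\sum_{i=1}^r\int_{\theta_i}^{\theta_i+1/r}f
	=\int_\xi^{1+\xi}f
	\le\bar w(U)+\xi\,.
\]
The other $2r^2$ entries make up at most a proportion $2r/M\le\xi$ of $Q$, whence
\begin{equation}\label{eq:light}
	\bar w(Q)\le\bar w(U)+2\xi\,.
\end{equation}

For every vertex $v$ we have
\[
	d_v(U\sm Q)=d_v(U)-\frac{\ell}{|U|-\ell}\bigl(d_v(Q)-d_v(U)\bigr).
\]
Set $t=\lambda\ell/(|U|-\ell)$ and note that $t\le\lambda\ell/(\gamma n)\le\xi$ for large
$n$. Using $\eu^z\le1+z+z^2$ for $|z|\le1$ and then~\eqref{eq:light}, we obtain
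\[
	\frac{\Phi(U\sm Q)}{\Phi(U)}
	=\sum_{v\in V}\pi_v\,\eu^{t(d_v(Q)-d_v(U))}
	\le1+t\bigl(\bar w(Q)-\bar w(U)\bigr)+t^2
	\le1+3\xi t\le\eu^{3\xi t}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Starting with $P$ and $U$, apply Claim~\ref{clm:step} as long as the unused part of $U$ is
good and has more than $2\gamma n$ vertices. Let $U'$ be the unused part when this stops.
Then $|U'|\ge2\gamma n-\ell\ge\gamma n$. There were at most $n/\ell$ steps, and
$3\xi/\gamma=\eps/4$. So every vertex $v$ satisfies
\[
	\eu^{-\lambda d_v(U')}\le\Phi(U')\le\Phi(U)\,\eu^{\lambda\eps/4}
	\le n\,\eu^{-\lambda(1-1/r+\eps/4)}\,,
\]
where the last inequality uses $\sigma(U)\ge\eps/2$. Taking logarithms gives
$\sigma(U')\ge\eps/4-(\ln n)/\sqrt n\ge\xi$. Thus $U'$ is still good, and the process
can only have stopped because $|U'|\le2\gamma n$.
\end{proof}

\end{document}
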